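# Oblivious Algorithms for Maximum Directed Cut: The Optimal Ratio to Four Decimal Places

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *oblivious algorithm* for Max-DiCut assigns each vertex independently, with a probability that depends only on its bias. We show that the best approximation ratio of such an algorithm is $0.4858\ldots$: an antisymmetric selection function achieves more than $0.4858$, and every selection function achieves less than $0.4859$. The previous bounds, due to Hwang, Singer, and Velusamy, were $0.4853$ and $0.4955$ (or $0.4889$ assuming antisymmetry). We also give a mixture of oblivious algorithms with ratio $2\sqrt{39}-12>0.48999$. So mixtures are strictly stronger than single algorithms, which answers a question of Feige and Jozeph. Our proofs rest on an exact characterization of the achievable ratios by four functions of one variable.

## 1 Introduction

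### 1.1 Background: Directed cuts, bias, and oblivious algorithms

In Max-DiCut we are given a weighted directed graph. We assign a bit to each vertex so as to maximize the weight of the edges going from $1$ to $0$. The *bias* of a nonisolated vertex is $(\mathsf{outdeg}-\mathsf{indeg})/(\mathsf{outdeg}+\mathsf{indeg})$.

A *selection function* $\mathsf S:[-1,1]\to[0,1]$ defines an oblivious algorithm $\mathcal O_{\mathsf S}$, which independently assigns $1$ to each vertex of bias $b$ with probability $\mathsf S(b)$. Its ratio $\alpha(\mathcal O_{\mathsf S})$ is the infimum, over all graphs, of the expected cut weight divided by the optimum. We call $\mathsf S$ *antisymmetric* if $\mathsf S(-b)=1-\mathsf S(b)$. Put $\alpha^*=\sup_{\mathsf S}\alpha(\mathcal O_{\mathsf S})$. As in earlier work, "upper bound" means an algorithm and "lower bound" means an impossibility result.

Feige and Jozeph [FJ15] introduced these algorithms. They achieved $0.483$, and showed that antisymmetric functions cannot beat $0.4899$. Singer [Sin23] achieved $0.484$. The best bounds known to us are the following.

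**Theorem 1.1** (Prior bounds, [HSV24]). *We have $0.485359\le\alpha^*\le0.4955$. Antisymmetric selection functions achieve at most $0.4889$.*

Determining $\alpha^*$ is posed as an open question in [HSV24] and again in [Sin25].

### 1.2 Results

**Theorem 1.2** (New upper bound). *Some antisymmetric selection function satisfies $\alpha(\mathcal O_{\mathsf S})>0.4858$.*

**Theorem 1.3** (Lower bound for general selection). *We have $\alpha^*<0.4859$.*

Thus $\alpha^*=0.4858\ldots$, and requiring antisymmetry costs less than $10^{-4}$. We do not determine $\alpha^*$ exactly, nor whether an antisymmetric function attains it. A closed-form function already comes close.

**Proposition 1.4.** *The function $\frac12+\frac{2+3\sqrt2}{6}b$, clipped to $[\frac12-\frac{\sqrt2}6,\frac12+\frac{\sqrt2}6]$, has ratio at least $\frac{3+2\sqrt2}{12}>0.4857$.*

A *mixture* draws a selection function from a fixed distribution and then runs it. Feige and Jozeph asked whether mixtures can beat single oblivious algorithms. They can.

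**Theorem 1.5** (Upper bound for mixtures). *Some mixture has ratio at least $2\sqrt{39}-12>0.48999$.*

Hence on every graph some selection function achieves ratio at least $0.48999$. No single hard graph can therefore prove Theorem 1.3, which settles the question in [HSV24] of whether single-graph bounds are tight for the class of all selection functions. The functions in our mixture are not antisymmetric, so there is no conflict with Theorem 1.1.

### 1.3 Motivations and related techniques

Oblivious algorithms underlie the $\widetilde O(\sqrt n)$-space streaming algorithm of [SSSV23] and the quantum streaming algorithm of [KPV24]. With $n^{1-\Omega_\epsilon(1)}$ space, ratio $\frac12-\epsilon$ is now known by other methods [ABFS25].

We start from the linear program of [FJ15], who noted that its dual certifies the ratio of a step function. Singer [Sin23] used such duals analytically for Max-$k$AND. Our new step is to index the dual variables by selection probability instead of bias, which eliminates the selection function. We also use three standard tools: conjugate functions as in Kantorovich duality, the bathtub principle, and rounding to a randomly shifted lattice.

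The numerical claims below are evaluations, integrals, or one-variable inequalities for explicitly given functions. No linear programming solver is needed.

### 1.4 Structure of rest of the paper

§2 proves the characterization. §3 constructs the algorithms, §4 proves the lower bound, and §5 treats mixtures.

## 2 Preliminaries

We write $u_+=\max(u,0)$ and $u_-=\max(-u,0)$, and $|D|$ for the area of $D$.

### 2.1 Certificates

**Lemma 2.1.** *Suppose each vertex $v$, of bias $b$, carries numbers $g_v,h_v,f_v,k_v\ge0$ such that*
$$(1+b)g_v\le(1-b)k_v,\qquad(1-b)h_v\le(1+b)f_v.\tag{1}$$
*Suppose a random assignment satisfies each edge $(u,v)$ with probability at least $\max(\alpha-g_u-h_v,\ f_u+k_v)$. Then its expected weight is at least $\alpha$ times the optimum.*

*Proof.* Fix an optimal assignment. A vertex assigned $1$ puts charge $-g_v$ on its out-edges and $k_v$ on its in-edges. A vertex assigned $0$ puts $f_v$ on its out-edges and $-h_v$ on its in-edges. Each edge is satisfied with probability at least the sum of its two charges, plus $\alpha$ if the optimum satisfies it. By (1), the weighted charges of each vertex have nonnegative sum. ∎

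**Definition 2.2.** An *$\alpha$-certificate* is an interval $I=[\ell,1-\ell']\subseteq[0,1]$ together with continuous functions $g,h,f,k:I\to[0,\infty)$ such that, for all $p,q\in I$:

- (C1) $g(p)+h(q)\ge\alpha-p(1-q)$;
- (C2) $f(p)+k(q)\le p(1-q)$;
- (C3) $g(1-\ell')=h(\ell)=0$;
- (C4) $g(p)h(p)\le f(p)k(p)$.

It is *symmetric* if $\ell=\ell'$, $h(p)=g(1-p)$, and $k(p)=f(1-p)$.

**Theorem 2.3.** *Let $\frac14<\alpha\le1$. Some selection function has ratio at least $\alpha$ if and only if an $\alpha$-certificate exists. In that case there is a certificate whose functions are $1$-Lipschitz. A symmetric certificate yields an antisymmetric selection function.*

*Proof.* Take a certificate and a bias $b$. Each inequality in (1) defines a closed subset of $I$, which is nonempty by (C3). By (C4) the two subsets cover $I$, so they intersect. Let $\mathsf S(b)$ be a common point and apply Lemma 2.1. In the symmetric case we may take $\mathsf S(0)=\frac12$ and $\mathsf S(-b)=1-\mathsf S(b)$.

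Conversely, suppose $\mathsf S$ has ratio at least $\alpha$, and write $p_b=\mathsf S(b)$. Fix a finite set of biases containing $\pm1$. Consider graphs with vertices $(b,1)$ and $(b,0)$, each of bias $b$ unless isolated, whose edges all join the two sides. Their weight vectors form a polyhedral cone. On this cone, the algorithm's value is at least $\alpha$ times the weight from side $1$ to side $0$. Farkas' lemma gives reals $\lambda_b,\mu_b$ with
$$(1-a)\lambda_a+(1+b)\mu_b\ge\alpha-p_a(1-p_b),\qquad(1-a)\mu_a+(1+b)\lambda_b\le p_a(1-p_b).$$
On $[0,1]$ define
$$h(q)=\max_a\,[\alpha-p_a(1-q)-(1-a)\lambda_a],\qquad g(p)=\max_{q}\,[\alpha-p(1-q)-h(q)],$$
$$k(q)=\min_a\,[p_a(1-q)-(1-a)\mu_a],\qquad f(p)=\min_q\,[p(1-q)-k(q)].$$
These functions are $1$-Lipschitz and satisfy (C1) and (C2). The function $g$ is convex and nonincreasing, $h$ is convex and nondecreasing, and $f,k$ are concave. They satisfy (1) at $p_b$ for each chosen $b$. The cases $b=\pm1$, with (C1) and (C2), bound them by $2$ in absolute value. By compactness, one quadruple has all these properties for every $b\in[-1,1]$.

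The set of pairs $(b,p)$ satisfying (1) is compact, and its fiber over each $b$ is a nonempty interval. So it is connected, and its projection to $p$ contains the interval between $p_{-1}$ and $p_1$.

Now $h(p_{-1})\le0$, $g(p_1)\le0$, and $g+h\ge\alpha-\frac14>0$. Thus $\{g>0,h>0\}$ is an open interval between $p_{-1}$ and $p_1$, and its closure $I$ satisfies (C3). Each interior point of $I$ satisfies (1) for some $b$, necessarily with $|b|<1$. There $f,k>0$ and $gh\le fk$. Continuity finishes the proof. ∎

Lipschitz certificates form a compact family, so the supremum $\alpha^*$ is attained.

### 2.2 Normalized coordinates

Put
$$N=\frac1{1-\ell-\ell'},\quad L=N\ell,\quad L'=N\ell',\quad\Delta=(1+L)(1+L')-\alpha N^2,\quad\Pi=LL'.$$
Parametrize $I$ by $p=(L+Y)/N$ with $X=1-Y\in[0,1]$. Write $\hat g=N^2g$, and similarly for the others, and define $A,A_*,B,B_*$ by
$$\hat g=(1+L')X-A(X),\quad\hat h=(1+L)Y-A_*(Y),\quad\hat f=L'Y+B(Y),\quad\hat k=LX+B_*(X).$$
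Then (C1)–(C3) say that $A(0)=A_*(0)=0$ and
$$A(x)+A_*(y)\le\Delta+xy,\qquad B(y)+B_*(x)\le\Pi+xy\qquad(x,y\in[0,1]).\tag2$$

A *diagram* is a subset of $[0,1]^2$ closed under decreasing either coordinate.

**Lemma 2.4.** *If an $\alpha$-certificate exists, then there is one with*
$$A(X)=|D\cap\{x\le X\}|,\qquad A_*(Y)=|D\cap\{y\le Y\}|,$$
$$B(Y)=\beta_0+|D'\cap\{y\le Y\}|,\qquad B_*(X)=\beta_1+|D'\cap\{x\le X\}|,$$
*where $D,D'$ are diagrams, $\beta_0,\beta_1\ge0$, $|D|=\Delta$, and $|D'|+\beta_0+\beta_1=\Pi$.*

*Proof.* Choose a $1$-Lipschitz certificate with the shortest interval. Replace $g$, and then $h$, by the least function that (C1) allows. The new functions are monotone and $1$-Lipschitz. They still satisfy (C3), since otherwise restricting to $\{g,h\ge0\}$ would give a shorter certificate. Likewise replace $f$, and then $k$, by the greatest function that (C2) allows.

Now $A$ is concave with slopes in $[0,1]$. Let $D$ be the region under the graph of $A'$. Then
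$$A_*(Y)=\min_x\,[\Delta+xY-A(x)]=\Delta-A(0)-|D\cap\{y>Y\}|,$$
which gives the claims about $D$. The same argument applies to $B_*$ and $B$, with $\beta_1=B_*(0)$ and $\beta_0=B(0)$. ∎

## 3 Improved oblivious algorithms (Theorem 1.2)

Both constructions are symmetric: $L=L'$, $A=A_*$, and $B=B_*$.

*Proof of Proposition 1.4.* Take $\alpha=\frac{3+2\sqrt2}{12}$, $L=\frac{3\sqrt2-2}4$, $\tau=\frac1{\sqrt2}$, and $\tau'=\frac32-\tau$. Then $\Delta=\tau^2/2$ and $\Pi=\tau'^2/2$. The functions $A(x)=\tau x-x^2/2$ and $B(x)=\tau'x-x^2/2$ satisfy (2) by completing the square. With $c=1+L-\tau$,
$$\hat g=X(c+\tfrac X2),\quad\hat h=Y(c+\tfrac Y2),\quad\hat f=Y(c+\tfrac X2),\quad\hat k=X(c+\tfrac Y2).$$
So (C4) holds with equality. Condition (1) holds when $Y-X$ equals $(4c+1)b=(3+\sqrt2)b$ clipped to $[-1,1]$. This is the stated selection function. ∎

These quadratics leave slack in (2) beyond $\tau$ and $\tau'$. A small perturbation spreads that slack over the whole interval.

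*Proof of Theorem 1.2.* Take $L=2\sqrt2/5$, so that $\Pi=0.32$, and put $c=L+0.3$. Define $\varphi$ on $[0,0.7]$ and $\psi$ on $[0,0.8]$ by linear interpolation of the following values at $0,0.05,0.1,\ldots$, in units of $10^{-5}$:
$$\varphi:\ 0,-60,-120,-107,-60,-14,-10,-29,-47,-43,3,50,63,3,-57;$$
$$\psi:\ 0,-50,-100,-70,-25,-10,-3,-6,-3,1,-2,5,20,65,95,45,-5.$$
Then $\varphi$ is $0.012$-Lipschitz with $\varphi(x)+\varphi(0.7-x)\le-0.00057$. Likewise $\psi$ is $0.01$-Lipschitz with $\psi(x)+\psi(0.8-x)\le-0.00005$.

Put $A(x)=0.7x-x^2/2+\varphi(x)$ on $[0,0.7]$ and $B(x)=0.8x-x^2/2+\psi(x)$ on $[0,0.8]$, and extend both by constants. For $x,y\le0.7$ and $u=x+y-0.7$,
$$A(x)+A(y)-xy\le0.245-\tfrac{u^2}2-0.00057+0.012|u|\le0.244502.$$
In the same way $B(x)+B(y)-xy\le0.32$ for $x,y\le0.8$. Both bounds extend to $[0,1]^2$ because $xy$ is monotone. So (2) holds with $\Delta=0.244502$, that is, with
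$$\alpha=\frac{(1+L)^2-0.244502}{(1+2L)^2}>0.485801.$$

The four functions are clearly nonnegative, so it remains to check (C4). Let
$$\tilde\varphi(x)=\varphi(\min(x,0.7))+\tfrac12(x-0.7)_+^2,\qquad\tilde\psi(x)=\psi(\min(x,0.8))+\tfrac12(x-0.8)_+^2.$$
Then $R=\hat f\hat k-\hat g\hat h$ equals
$$Y(c+\tfrac Y2)\tilde\varphi(X)+X(c+\tfrac X2)\tilde\varphi(Y)+Y(c+\tfrac X2)\tilde\psi(X)+X(c+\tfrac Y2)\tilde\psi(Y)+\tilde\psi(X)\tilde\psi(Y)-\tilde\varphi(X)\tilde\varphi(Y).$$
This is symmetric about $X=\frac12$. On $[0,0.05]$ we have $R\ge0.016X$. On each later cell $[X-0.05,X]$ it is a polynomial of degree at most $4$, with the following lower bound.

| $X$ | .10 | .15 | .20 | .25 | .30 | .35 | .40 | .45 | .50 |
|---|---|---|---|---|---|---|---|---|---|
| $10^5R\ge$ | 20 | 1.6 | 1.6 | 4.4 | 0.8 | 1.6 | 0.8 | 0.7 | 0.7 |

Hence $R\ge0$, and Theorem 2.3 applies. ∎

## 4 Lower bound for arbitrary selection functions (Theorem 1.3)

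### 4.1 Methodology

Since $\alpha^*$ is attained, it suffices to rule out a certificate for $\alpha=0.4859$. Suppose one exists, in the form of Lemma 2.4. We contradict (C4) by proving
$$\int_0^1m\,(\hat g\hat h-\hat f\hat k)\,dX>0,\qquad m(X)=16-24(1-2X)^2+11.2(1-2X)^4.$$
The weight $m$ is symmetric about $\frac12$ and satisfies $0<m\le16$.

We compare $D$ and $D'$ with the triangles $\{x+y\le0.7\}$ and $\{x+y\le0.8\}$. The weight is chosen so that these triangles nearly optimize the linearized problem. Departing from a triangle costs an "energy" in the linear terms, and this energy pays for the quadratic terms.

Put $s=(L+L')/2=0.565+\sigma$, $z=(L-L')/2$, and $\zeta=z^2$. Then
$$d:=\Delta-0.245=-0.00025471-1.009868\sigma-0.9436\sigma^2-\zeta,$$
$$d':=\Pi-0.32=-0.000775+1.13\sigma+\sigma^2-\zeta.$$
Also put $\varepsilon=\sigma+d'$.

### 4.2 The range of the parameters

**Lemma 4.1.** *We have $-0.0957\le\sigma\le0.063$, $\zeta\le0.12$, $d\le0.077$, $0.209\le\Pi\le0.4$, and $\varepsilon\ge-0.21$.*

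*Proof.* Write $\ell=l-\delta$ and $\ell'=l+\delta$. Pairing $p$ with the endpoints of $I$ in (C1) and (C2) gives
$$g(p)\ge\alpha-p(1-\ell),\quad h(p)\ge\alpha-(1-\ell')(1-p),\quad f(p)\le p\ell',\quad k(p)\le(1-p)\ell.\tag3$$

Choose $p$ with $g(p)=h(p)=:u$, and let $\pi=p(1-p)\le\frac14$. Then $\alpha-\pi\le2u\le\pi$ and $u^2\le\pi\ell\ell'$. Therefore
$$l^2-\delta^2=\ell\ell'\ge(\alpha-\tfrac14)^2>0.05564.$$
Also $\frac12\ge\frac up+\frac u{1-p}\ge4\alpha-2+2l$, so $l\le0.2782$.

In particular $I$ is longer than $0.15$. By the intermediate value theorem there are points $p=0.575+v$ and $q=0.425+v$ in $I$ with $g(p)g(q)=h(p)h(q)$. By (C4) and Cauchy–Schwarz,
$$(g(p)+h(q))(h(p)+g(q))=\Big(\sqrt{gh(p)}+\sqrt{gh(q)}\Big)^2\le(k(p)+f(q))(f(p)+k(q)).$$
Bound the first factor on each side by (C1) or (C2), and the second by (3):
$$(0.155275+v^2)(0.1218+0.85l-2v\delta)\le(0.180625-v^2)(1.15l+2v\delta).$$
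This rearranges to
$$0.075735\,l\ge0.155275\cdot0.1218+(0.1218+2l)v^2-0.6718\,v\delta.$$
Using $l\ge0.2359$ and minimizing over $v$ gives $l\ge0.24971-2.51\delta^2$. Together with $\delta^2\le l^2-0.05564$, this gives $l>0.2421$.

Now $N=2.13+2\sigma=1/(1-2l)$ and $\zeta=N^2\delta^2$. We obtain the stated range of $\sigma$, and also $\sigma\ge-0.0662-2.6\zeta$. These two facts give $d\le0.077$. The remaining bounds follow from $0.05564N^2\le\Pi=s^2-\zeta$. ∎

### 4.3 Linear functionals near a triangle

Let $T=\{x+y\le\tau\}$ and $\omega(t)=\omega_0+\omega_1\min(t,\tau-t)$. We use
$$(\tau,\omega_0,\omega_1)=(0.7,\,3.7,\,19)\ \text{ for }D,\qquad(0.8,\,2.2,\,18)\ \text{ for }D'.$$
For the diagram under discussion, let $\chi$ be its indicator minus that of $T$. Put
$$\Omega(x)=\int_0^{\min(x,\tau)}\omega,\qquad F(x,y)=|\Omega(x)+\Omega(y)-\Omega(\tau)|,\qquad\mathcal E=\iint|\chi|F.$$

Cut the half-square $\{x\le y\}$ into three kinds of slices, each parametrized by a *depth* $r$:

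- *inner* slices $(t,\tau-t-r)$, for $0\le t\le\tau/2$ and $0\le r\le\tau-2t$;
- *outer* slices $(t+r,\tau-t)$, for the same $t$ and $r$;
- *tail* slices $(r,\tau+v)$, for $0<v\le1-\tau$.

Cut the other half by reflection. On inner and outer slices $F\ge\omega(t)r$. On tail slices $F=\Omega(r)\ge\omega_0r$.

**Lemma 4.2.** *Let $V$ be nondecreasing and piecewise smooth on $[0,1]$. Suppose that $V'\ge\kappa_1\omega$ and $V-V(0)\ge\kappa_2\Omega$ on $[0,\tau]$, and that $V(\tau+v)-V(\tau)\ge cv$. Let $O(x,y)=-O(y,x)$ satisfy $|O|\le K(t)$ on the slices of index $t$ and $|O|\le K_0$ on the tails. Let $0\le\theta<\min(\kappa_1,\kappa_2)$ and $W\in\mathbb R$, and put $M(t)=W-V(t)-V(\tau-t)$. Then*
$$\iint\chi\,(V(x)+V(y)+O)-\theta\mathcal E\ \ge\ W\!\iint\chi-\frac1{\kappa_1-\theta}\int_0^{\tau/2}\frac{M^2+K^2}{\omega}\,dt-C(M(0)+K_0)-C(M(0)-K_0),$$
*where*
$$C(u)=\frac1{2(\kappa_2-\theta)\omega_0}\int_0^{1-\tau}(u-cv)_+^2\,dv.$$

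*Proof.* Let $\operatorname{sgn}$ be $-1$ on $T$ and $+1$ elsewhere, and put $J=\operatorname{sgn}\cdot(V(x)+V(y)-W)-\theta F$. Since $\chi\in\{0,\operatorname{sgn}\}$, the left side minus $W\iint\chi$ is at least $-\iint(J+\operatorname{sgn}\cdot O)_-$.

A point and its mirror image together contribute $(J+O)_-+(J-O)_-$ to this integral. This quantity is nondecreasing in $|O|$, so we may replace $O$ by its bound. The hypotheses give

- $J\ge M(t)+(\kappa_1-\theta)\omega(t)r$ on inner slices;
- $J\ge-M(t)+(\kappa_1-\theta)\omega(t)r$ on outer slices;
- $J\ge-M(0)+cv+(\kappa_2-\theta)\omega_0r$ on tails.

Integrating over $r\ge0$ gives the claim. ∎

### 4.4 The first product

**Lemma 4.3.** *We have $\int m\hat g\hat h\ge\Gamma+Wd-0.3\rho^2-5.6\zeta$, where*
$$\Gamma=2.498309+4.515365\sigma-11.907798d-10.24\sigma d+10.24d^2+\tfrac{152}{75}(\sigma^2-\zeta),$$
$$W=5.549+4.57\sigma-6.86d,\qquad\rho=0.009+0.16|\sigma|+1.22|d-0.016|.$$

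Here and in Lemma 4.4, six-decimal coefficients are rounded values of exact integrals. The rounding changes our final estimate by less than $3\cdot10^{-6}$.

*Proof.* Put $E(x)=\frac12(0.7-x)_+^2$ and
$$g^\circ=(1+L')X-\Delta+E(X),\qquad h^\circ=(1+L)Y-\Delta+E(Y).$$
Integration gives $\int mg^\circ h^\circ=\Gamma$. We have $\hat g=g^\circ+e_1$ and $\hat h=h^\circ+e_2$, where $e_1=\iint_{x>X}\chi$ and $e_2=\iint_{y>Y}\chi$.

For $X\in[0.3,0.7]$ we expand $\hat g\hat h$ exactly. For $X>0.7$ we have $e_1\ge0$ and $\hat h\ge LY$, so
$$\hat g\hat h\ge g^\circ h^\circ+g^\circ e_2+LYe_1.$$
We treat $Y>0.7$ symmetrically. Define
$$w(X)=\begin{cases}m\cdot\big((1+s)Y-\Delta+E(Y)\big),&X\le0.7,\\ m\cdot sY,&X>0.7,\end{cases}\qquad V(x)=\int_0^xw,\qquad P(x)=\int_0^xmY\,dX.$$
Then
$$\int m\hat g\hat h\ge\Gamma+\iint\chi\,\big(V(x)+V(y)+z(P(x)-P(y))\big)+\int_{0.3}^{0.7}m\,e_1e_2.\tag4$$

*The quadratic term.* Fix $X\in[0.3,0.7]$. Only $e_1e_2<0$ matters, and by symmetry we may assume $e_1>0>e_2$. Split $\mathcal E=\mathcal E_{\rm out}+\mathcal E_{\rm in}$ according to whether points lie outside or inside $T$.

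Suppose $F$ grows at rate at least $a(x)$ along vertical lines, measured from the boundary of $T$ (from $y=0$ when $x>0.7$). By Cauchy–Schwarz, any set $Q$ on one side of that boundary satisfies $|Q|^2\le2\left(\int dx/a\right)\iint_QF$.

Outside $T$, the rate is at least $3.7$ for $x\ge0.35$ and at least $3.2$ for $x\ge0.3$. So $e_1^2\le2\lambda_1\mathcal E_{\rm out}$, where $\lambda_1=(1-X)/3.7$ if $X\ge0.35$ and $\lambda_1=0.22$ otherwise. Working in $T\cap\{y>Y\}$ gives $e_2^2\le2\lambda_2\mathcal E_{\rm in}$, where
$$\lambda_2=\int_0^{X-0.3}\frac{dx}{\min(3.7+19x,\,9.4)}.$$
In all cases $\lambda_1\lambda_2\le0.0054$, so $|e_1e_2|\le0.0735\,\mathcal E$. Since $\int_{0.3}^{0.7}m<5.92$, the last term of (4) is at least $-0.44\,\mathcal E$.

*The linear term.* By Lemma 4.1, on $[0,0.7]$ we have
$$w\ge w_*:=m\cdot(1.469Y-0.322+E(Y)).$$
This explicit function satisfies $w_*\ge0.65\,\omega$ and $\int_0^xw_*\ge0.85\,\Omega(x)$. On $[0.7,1]$ the function $V$ is concave and increases by at least $0.4693\cdot0.399>0.62\cdot0.3$. So Lemma 4.2 applies with
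$$\kappa_1=0.65,\quad\kappa_2=0.85,\quad c=0.62,\quad\theta=0.44,\quad K(t)=|z|\,(P(0.7-t)-P(t)),\quad K_0=5.12|z|.$$

Write $V(t)+V(0.7-t)=S_0(t)+\sigma S_1(t)-(d-0.016)S_2(t)$. The $S_i$ do not depend on the parameters, and on $[0,0.35]$ they satisfy
$$S_0\in[5.431,5.447],\qquad S_1\in[4.42,4.73],\qquad S_2\in[5.65,8.08].$$
Hence $|M(t)|\le\rho$. Moreover
$$\int_0^{0.35}\frac{dt}\omega<0.0542,\qquad\int_0^{0.35}\frac{K^2}{\omega}\,dt\le0.63\,\zeta.$$
So the integral term in Lemma 4.2 costs at most $0.26\rho^2+3\zeta$.

For the tails, $V(0.7)=5.56477+4.72089\sigma-8.07547d$ to five decimals. By Lemma 4.1, $M(0)\le0.093=0.15c$. Now $C''(u)=\min(0.3,\,u_+/c)/1.517$, so for every $u\ge0$,
$$C''(M(0)+u)+C''(M(0)-u)\le0.3/1.517.$$
Taylor's formula bounds the two tail terms by
$$2C(M(0))+\frac{0.15}{1.517}K_0^2\le0.033\rho^2+2.6\zeta.$$
Finally $\iint\chi=d$, and the lemma follows. ∎

### 4.5 The second product

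**Lemma 4.4.** *We have*
$$\int m\hat f\hat k\le\Gamma'+(5.62+5.09\varepsilon)d'-3.09\kappa(d'_-)^2+\eta d'_-+0.18\rho'^2+0.004\varepsilon_+^2+0.36\zeta,$$
*where $\kappa=\frac23-\varepsilon_-$, $\eta=0.001+0.01|\varepsilon|$, $\rho'=0.024+0.17|\varepsilon|$, and*
$$\Gamma'=2.502985+4.520105\sigma+\tfrac{152}{75}(\sigma^2-d'^2)+\tfrac8{15}\zeta.$$

*Proof.* Now $T$, $\omega$, $\chi$, and $\mathcal E$ refer to $D'$. Put
$$f^\circ=(0.565+\varepsilon)Y+0.32-\tfrac12(0.8-Y)_+^2,$$
and let $k^\circ$ be the same expression in $X$. By Lemma 2.4,
$$(\hat f-f^\circ)+(\hat k-k^\circ)=e-z(Y-X),\qquad e=\iint\chi\,(\mathbf 1_{x\le X}+\mathbf 1_{y\le Y}-1).$$
Expand $\hat f\hat k$ around $f^\circ k^\circ$, and bound the product of the two differences by a quarter of the square of their sum. Let $U(x)=\int_x^1mf^\circ\,dX$, $Z(x)=\int_x^1m\cdot(Y-X)\,dX$, and $\beta=\beta_0+\beta_1$. Integrating gives
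$$\int m\hat f\hat k\le\Gamma'+\beta U(0)+\iint\chi\,\Big(U(x)+U(y)-\tfrac z2\big(Z(x)-Z(y)\big)\Big)+\frac14\int me^2.\tag5$$

*The quadratic term.* We claim that $\frac14\int me^2\le\mathcal E/3$. Let $Q=[0,X]\times[0,Y]$ and $Q'=(X,1]\times(Y,1]$. Then $e=a_1-a_2-a_3$, where
$$a_1=|Q\cap D'\setminus T|,\qquad a_2=|Q\cap T\setminus D'|,\qquad a_3=|Q'\cap D'|.$$
Since $D'$ is a diagram, $a_2a_3=0$. Hence $e^2\le a_1^2+a_2^2+a_3^2$.

The points of $Q\cap T$ of depth at most $r$ have area at most $r\min(X,Y)$. Ordering pairs of points by depth gives $a_2^2\le2\min(X,Y)\iint_{Q\cap T\setminus D'}r$. A point of $T$ of depth $r$ lies in $Q$ for $X$ in an interval of length $0.2+r$. We have $m\le16$ and $\int m\min(X,Y)<3.2$. So the total charge to this point in $\frac14\int ma_2^2$ is at most
$$r\min(0.72+3.2r-2r^2,\ 1.6)\le\tfrac13\,r\,\big(2.2+9\min(r,0.4)\big)\le\tfrac13F.$$
The last step holds because $F$ is the integral of $\omega$ over an interval of length $r$.

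The outer and tail slices meeting $Q$ have total width at most $0.2$, so $a_1^2\le0.4\iint_{Q\cap D'\setminus T}r$. A point outside $T$ lies in $Q$ for $X$ in an interval of length at most $0.2$. Its charge from $a_1$ is therefore at most $0.32r$.

Monotonicity of $D'$ in each coordinate gives $a_3\le XY|D'|\le0.1$. A point lies in $Q'$ for $X$ in an interval of length $(x+y-1)_+\le r$. Its charge from $a_3$ is therefore at most $0.4r$. Since $0.72r\le F/3$, the claim follows.

*The linear term.* On $[0,0.8]$ we have $mf^\circ\ge(1-\varepsilon_-)\omega$. It suffices to check this at $\varepsilon=0$ and $\varepsilon=-0.21$, as $f^\circ$ is affine and increasing in $\varepsilon$. Also $f^\circ\ge0$ and $-\frac{29}{15}\le Z\le0$.

Put $W'=5.62+5.09\varepsilon+6\kappa d'_-$. Apply Lemma 4.2 with $V=-U$, with $-W'$ in place of $W$, and with
$$\kappa_1=\kappa_2=1-\varepsilon_-,\qquad\theta=\tfrac13,\qquad c=0,\qquad K=K_0=\tfrac{29}{30}|z|.$$
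Note that $\kappa_1-\theta=\kappa>0.456$.

Write $U(t)+U(0.8-t)=S_3(t)+\varepsilon S_4(t)$. On $[0,0.4]$ the measure $dt/\omega$ has mass below $0.0807$. The ranges of $S_3,S_4$, and their means under this measure, are as follows.

| | range | mean | value at $0$ |
|---|---|---|---|
| $S_3$ | $[5.600,5.648]$ | $5.620\pm0.001$ | $5.6145\ldots$ |
| $S_4$ | $[4.910,5.250]$ | $5.09\pm0.01$ | $5.2491\ldots$ |

Thus $M$ has mean at most $6\kappa d'_-+\eta$ in absolute value, and variance at most $\rho'^2$. Also $M(0)\le0.16\varepsilon_+$. The total loss in Lemma 4.2 is therefore at most
$$\frac{0.0807}\kappa\Big((6\kappa d'_-+\eta)^2+\rho'^2+K^2\Big)+\frac{0.091}\kappa\Big((0.16\varepsilon_+)^2+K^2\Big).$$
Since $\eta\le\rho'/17$, this is at most
$$2.91\kappa(d'_-)^2+\eta d'_-+0.18\rho'^2+0.004\varepsilon_+^2+0.36\zeta.$$

Finally, $\iint\chi=d'-\beta$ and $U(0)<5.448+5.12\varepsilon<W'$. So the terms involving $\beta$ have nonpositive sum. Substituting in (5), with $W'd'=(5.62+5.09\varepsilon)d'-6\kappa(d'_-)^2$, proves the lemma. ∎

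### 4.6 Completing the proof

By Lemmas 4.3 and 4.4, $\int m(\hat g\hat h-\hat f\hat k)\ge\Lambda$, where
$$\Lambda=\Theta+3.09\kappa(d'_-)^2-5.96\zeta-\big[0.3\rho^2+\eta d'_-+0.18\rho'^2+0.004\varepsilon_+^2\big],$$
$$\Theta=-0.004676-0.004740\sigma-6.358798d-5.62d'-5.67\sigma d+3.38d^2-5.09\sigma d'-3.063333d'^2-2.56\zeta.$$
Regard $\Lambda$ as a function of $\sigma$ and $\zeta$, using the formulas for $d,d'$ in §4.1.

Fix $\sigma$, and let $\zeta$ run from $0$ to its actual value. Along this path
$$\partial_\zeta\Theta=9.418798+10.76\sigma-6.76d+6.126666d'>7.1.$$
The term $\kappa(d'_-)^2$ is nondecreasing, because $d'_-\le2\kappa$. The bracket grows at rate below $0.25$, because $\rho<0.28$. So $\Lambda$ increases with $\zeta$, and it suffices to prove $\Lambda>0$ at $\zeta=0$.

At $\zeta=0$, substitution gives the rounded expansion
$$\Theta=0.001297+0.07870\sigma-0.1037\sigma^2-0.221\sigma^3-0.054\sigma^4.$$
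On our range, including all rounding errors, $\Theta\ge0.00129+0.0787\sigma-0.12\sigma^2$.

**Case 1: $0\le\sigma\le0.063$.** Here $\rho\le0.029+1.47\sigma$, $\rho'\le0.025+0.38\sigma$, $\varepsilon_+\le2.2\sigma$, and $\eta d'_-\le2\cdot10^{-6}$. Therefore
$$\Lambda\ge0.00092+0.049\sigma-0.82\sigma^2>0.$$

**Case 2: $\sigma=-a$ with $0\le a\le0.096$.** Here $\varepsilon<0$, and
$$3.09\kappa(d'_-)^2\ge3.09(0.665-2.13a)(1.13-a)^2a^2\ge(2.6-12a)a^2,$$
$$\eta d'_-+0.18\rho'^2\le0.00011+0.007a+0.025a^2,\qquad\rho\le0.0095+0.16a+1.22|a-0.016|.$$
Hence
$$\Lambda\ge0.00118-0.0857a+2.45a^2-12a^3-0.3\rho^2.$$
If $a\le0.016$, the cubic exceeds $0.00038$, while $0.3\rho^2<0.00026$. If $a\ge0.016$, then $\rho\le1.38a-0.01$, so
$$\Lambda\ge0.00115-0.0775a+1.87a^2-12a^3.$$
On $[0.016,0.096]$ this cubic exceeds $0.00018$; its minimum is near $a=0.0286$.

In both cases $\Lambda>0$, contradicting (C4). This proves Theorem 1.3. ∎

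## 5 Mixtures of oblivious algorithms (Theorem 1.5)

Let $\gamma=2\sqrt{39}-12$, so that $1-\gamma^2/12=2\gamma$. Draw one number $\xi$ uniformly from $[0,\gamma)$. For a vertex of bias $b$, let $s$ be $2b$ clipped to $[-\gamma,\gamma]$, and let $\tilde s$ be the nearest point of $\xi+\gamma\mathbb Z$. Assign $1$ with probability $(1+\tilde s)/2$. For each $\xi$ this is a selection function, since $|\tilde s|\le3\gamma/2<1$.

*Proof of Theorem 1.5.* The error $\tilde s-s$ is uniform on $[-\gamma/2,\gamma/2]$. So $\mathbb E\tilde s=s$ and $\mathbb E\tilde s^2=s^2+\gamma^2/12$.

Consider an edge whose tail and head have values $s$ and $t$. Since $\tilde s-\tilde t\in\gamma\mathbb Z$,
$$\mathbb E(\tilde s-\tilde t)^2\ge\gamma\,\mathbb E|\tilde s-\tilde t|\ge\gamma|s-t|.$$
Four times the probability that the edge is satisfied is therefore
$$\mathbb E(1+\tilde s)(1-\tilde t)\ge2\gamma+s-t+\tfrac\gamma2|s-t|-\tfrac12(s^2+t^2).\tag6$$

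Give a vertex with value $s$ the nonnegative numbers
$$g=\tfrac{(\gamma-s)(2-s)}8,\quad h=\tfrac{(\gamma+s)(2+s)}8,\quad f=\tfrac{(\gamma+s)(2-s)}8,\quad k=\tfrac{(\gamma-s)(2+s)}8.$$
They satisfy (1). Equality holds when $s=2b$. When $s$ is clipped, one inequality reads $0\le0$ and the other reduces to $|b|\ge\gamma/2$.

Replacing $|s-t|$ by $s-t$ on the right of (6) gives $4(\gamma-g(s)-h(t))$. Replacing it by $t-s$ gives $4(f(s)+k(t))$. So Lemma 2.1 applies with $\alpha=\gamma$. ∎
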